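\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{asmp}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mN}{\mathcal N}
\newcommand{\mM}{\mathcal M}
\newcommand{\mS}{\mathcal S}
\newcommand{\mK}{\mathcal K}
\newcommand{\bfe}{\mathbf e}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tO}{\widetilde O_1}
\newcommand{\tn}[2]{[\![#1]\!]_{#2}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Sharp dispersive estimates for the Dirac equation]{The massive Dirac equation in the plane: sharp loss of derivatives and the effect of threshold obstructions}
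\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the two dimensional massive Dirac operator with a matrix potential of class $C^s$, $0\le s\le\frac12$, that decays faster than $|x|^{-3}$. For $0<\theta\le1$ and $\sigma>\max(2,2\theta+\frac12-s)$, we prove that $e^{-itH}P_{ac}(H)\la H\ra^{-\sigma}$ decays like $\la t\ra^{-\theta}$ from $L^1$ to $L^\infty$ if and only if $H$ has no p-wave resonance. The lower bound on $\sigma$ is optimal for every $\theta$ and $s$. In particular, the rate $t^{-1}$ costs $\frac52+$ derivatives for bounded potentials and $2+$ derivatives, as in the free case, for $C^{1/2}$ potentials. Threshold eigenvalues do not affect this rate, while a p-wave resonance slows the low energy decay to exactly $1/\log t$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time decay of solutions $\psi(x,t)\in\C^2$, $x\in\R^2$, of
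\be
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta,
\ee
where $m>0$ and
$$
\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
We ask for which potentials and exponents one has
\be\label{eq:main}
\big\|e^{-itH}P_{ac}(H)\la H\ra^{-\sigma}\big\|_{L^1\to L^\infty}\les\la t\ra^{-\theta},\qquad t\in\R .
\ee
Since $D_m^2=-\Delta+m^2$, the free evolution behaves like the Klein--Gordon flow, and it satisfies \eqref{eq:main} with $\theta=1$ for all $\sigma>2$. We work with the following class of potentials.

\begin{asmp}\label{asmp}
The function $V$ is measurable and takes values in the Hermitian matrices. For some $\gamma>3$ and $0\le s\le\frac12$,
$$
\|V\|_{s,\gamma}:=\sup_x\la x\ra^\gamma\Big(|V(x)|+\sup_{0<|h|\le1}\frac{|V(x+h)-V(x)|}{|h|^s}\Big)<\infty .
$$
\end{asmp}

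When $s=0$ this is only a decay condition, and $V$ may be discontinuous. For such potentials $H$ has no eigenvalues in $\{|\lambda|>m\}$ by \cite{BC}. By \cite{GM} it has no singular continuous spectrum, and the boundary values $\mR_V^\pm=(H-\lambda\mp i0)^{-1}$ are bounded from $L^{2,\tau}$ to $L^{2,-\tau}$, $\tau>\frac12$, locally uniformly in $|\lambda|>m$. See also \cite[Sections 1 and 5]{EGG}.

Following the classification in \cite{EG}, a bounded solution of $H\psi=\pm m\psi$ is an \emph{s-wave resonance} if it does not tend to zero at infinity. It is a \emph{p-wave resonance} if it tends to zero but is not in $L^2$. The remaining nonzero bounded solutions are eigenfunctions.

Erdo\u{g}an and Green \cite[Theorem 1.2]{EG} proved the analogue of \eqref{eq:main} from the Hardy space to $BMO$ for $\sigma>2+\frac32\theta$. They assumed a uniform limiting absorption principle, and that there are neither p-wave resonances nor eigenvalues at $\pm m$. The limiting absorption principle was then established for continuous potentials in \cite{EGG}. For these potentials Erdo\u{g}an, Green and Toprak \cite{EGT} proved \eqref{eq:main} with $\theta=1$ and $\sigma>\frac72$. They left open the effect of p-wave resonances and threshold eigenvalues. Our main result determines this effect and lowers the loss of derivatives.

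\begin{theorem}\label{thm:main}
Let $V$ satisfy Assumption~\ref{asmp}, let $0<\theta\le1$, and let
$$
\sigma>\max\big(2,\ 2\theta+\tfrac12-s\big).
$$
Then \eqref{eq:main} holds if and only if $H$ has no p-wave resonance at $m$ or at $-m$.
\end{theorem}

For $\theta=1$, the exponent $\frac72$ is thus replaced by $\frac52$ for bounded potentials, and by the free exponent $2$ for $C^{1/2}$ potentials. For $\theta\le\frac34$ the free exponent suffices with no regularity at all. None of these exponents can be lowered.

\begin{theorem}\label{thm:sharp}
If $\sigma\le2$, then \eqref{eq:main} fails for every $V$ satisfying Assumption~\ref{asmp}. For each $0\le s<\frac12$ there is a scalar, continuous, compactly supported $V$ satisfying Assumption~\ref{asmp}, with no p-wave resonance or eigenvalue at $\pm m$, such that \eqref{eq:main} fails whenever $0<\theta\le1$ and $\sigma<2\theta+\frac12-s$.
\end{theorem}

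We do not decide the borderline case $\sigma=2\theta+\frac12-s>2$, and we do not claim that the condition $\gamma>3$ is optimal.

The proof of Theorem~\ref{thm:main} starts from Stone's formula,
\be\label{eq:Stone}
e^{-itH}P_{ac}(H)=\frac1{2\pi i}\int_{|\lambda|>m}e^{-it\lambda}[\mR_V^+-\mR_V^-]\,d\lambda ,
\ee
and treats low and high energies separately. We state both results for positive energies. The negative ones follow by symmetry.

\begin{theorem}\label{thm:low}
Let $V$ satisfy Assumption~\ref{asmp}. Let $\Phi$ be smooth and supported sufficiently close to $m$, with $\Phi(m)\neq0$. If there is no p-wave resonance at $m$, then
$$
\|e^{-itH}P_{ac}(H)\Phi(H)\|_{L^1\to L^\infty}\les\la t\ra^{-1}.
$$
Otherwise this norm is comparable to $1/\log|t|$ for large $|t|$.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $V$ satisfy Assumption~\ref{asmp}, and let $\eps,\Lambda_0>0$. For $\Phi\in C_c^\infty((\frac12,2))$ put $\Phi_\Lambda(\lambda)=\Phi(\sqrt{\lambda^2-m^2}/\Lambda)\mathbf 1_{\lambda>m}$. Then for $\Lambda\ge\Lambda_0$,
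\be\label{eq:high}
\|e^{-itH}\Phi_\Lambda(H)\|_{L^1\to L^\infty}\les\frac{\Lambda^{2+\eps}}{\la t\ra}\min\big(\Lambda,\la t\ra^{\frac12}\big)^{\frac12-s},
\ee
uniformly for $\Phi$ in bounded subsets of $C_c^\infty((\frac12,2))$.
\end{theorem}

These two results imply Theorem~\ref{thm:main}. Indeed,
$$
\min\big(\Lambda,\la t\ra^{\frac12}\big)^{\frac12-s}\les\la t\ra^{1-\theta}\Lambda^{\max(0,\,2\theta-\frac32-s)},
$$
so in the absence of p-wave resonances we can sum over dyadic $\Lambda$. Conversely, write $\Phi(H)\la H\ra^{\sigma}$ by Fourier inversion as an integral of $e^{-i\tau H}$ against a Schwartz function. Then \eqref{eq:main} gives the decay $\la t\ra^{-\theta}$ for the operator in Theorem~\ref{thm:low}, which excludes a p-wave resonance.

The low energy theory of the two dimensional Schr\"odinger operator is developed in \cite{Mur,JN,Sch,EG13}, where the logarithmic decay caused by p-wave resonances already appears. Yajima \cite{Yaj} showed that these resonances are the only obstruction to the boundedness of the wave operators on all $L^p$, $1<p<\infty$. See \cite{CMY} for the endpoints. At high energies, Goldberg and Visan \cite{GV} found that H\"older potentials can destroy the Schr\"odinger dispersive estimate in dimensions $n\ge4$, and our counterexample adapts their idea. For positive results on the wave equation with H\"older potentials see \cite{CV}, and for the three dimensional Dirac equation see \cite{Bou,DF}.

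The main difficulty at high energies is that the Dirac resolvent does not decay, so the terms of the Born series do not improve. We cut the incoming spherical wave into plane waves. We then show that, after a plane wave is scattered, its Fourier transform in the spectral variable is integrable up to a factor $\Lambda^\eps$. The use of this Fourier transform is in the spirit of the Wiener algebra method of \cite{BG}. The Volterra structure of a directed resolvent was exploited in \cite{EGS,EGG}. At low energies we do not expand the full resolvent. We solve the Lippmann--Schwinger equation only for incoming free waves, which are almost orthogonal to the threshold eigenfunctions.

Section~\ref{sec:free} contains bounds for the free resolvent and some reductions. We analyze the threshold in Section~\ref{sec:thr} and prove Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:plane} contains the limiting absorption principle and the plane wave estimate. Theorems~\ref{thm:high} and \ref{thm:sharp} are proved in Sections~\ref{sec:high} and \ref{sec:sharp}.

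\section{Free resolvent expansions and a frequency cut-off}\label{sec:free}

The antiunitary map $\psi\mapsto\alpha_1\overline\psi$ conjugates $D_m$ to $-D_m$, and the antiunitary map $\psi\mapsto\overline{\psi(-x_1,x_2)}$ commutes with $D_m$. Both preserve our class of potentials. The first lets us restrict to $\lambda=\sqrt{m^2+z^2}$, $z>0$. The second turns the contribution of $\mR_V^-$ to \eqref{eq:Stone} into a contribution of $\mR^+$ at time $-t$. We therefore write $\mR_0,\mR_V$ for the $+$ resolvents.

We write $F=\tO(A)$ if $|F|+|z\partial_zF|\les A$. Inner products are linear in the second variable. We fix a smooth even $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We also fix $a\in(\frac32,\frac\gamma2)$ and put $\|f\|_{(a)}=\|\la\cdot\ra^af\|_2$. For $z\gtrsim1$, the operators $\partial_z^k\mR_0:L^{2,\tau}\to L^{2,-\tau}$ are uniformly bounded when $\tau>k+\frac12$. This is the classical limiting absorption principle. We also use the free dispersive estimates \cite[Theorem 3.1]{EG}: for $V=0$, the norms in Theorems~\ref{thm:low} and \ref{thm:high} are $O(\la t\ra^{-1})$ and $O(\Lambda^2\la t\ra^{-1})$.

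The operator $\mR_0$ is convolution with $(D_m+\lambda)R_0$, where $R_0(v)=\hh(z|v|)$ and $\hh=\frac i4H_0^{(1)}$. For $w\gtrsim1$, $e^{-iw}\hh(w)$ is a classical symbol of order $-\frac12$. With $\gamma_E$ denoting Euler's constant, define $g,e_0,e_1$ by
$$
g(w)=\tfrac i4-\tfrac1{2\pi}\big(\log\tfrac w2+\gamma_E\big),\qquad \hh=g+e_0,\qquad e_0(w)=-\tfrac{w^2}4\big(g(w)+\tfrac1{2\pi}\big)+e_1(w).
$$
The power series and the asymptotics of $\hh$ give, for all $w>0$ and any $0<\nu\le1$,
\be\label{eq:e01}
|e_0|\les w^\nu,\qquad |e_0'|\les1,\qquad |e_0''|\les w^{-\frac12},\qquad |e_1^{(j)}|\les w^{2+\nu-j}\quad(j\le2).
\ee
From now on $g=g(z)$. Put $\bfe=(1,0)^T$, $I_1=\bfe\bfe^*$ and $G_0(v)=-\frac1{2\pi}\log|v|$. Then
\be\label{eq:R0exp}
\mR_0=2mgI_1+\mG_0+\mE,\qquad \mG_0=2mG_0I_1+\frac{i\alpha\cdot v}{2\pi|v|^2},\qquad \mE=(D_m+m)e_0(z|v|)+(\lambda-m)R_0 .
\ee

To remove the local singularity of $\mR_0$ we use $\Pi=\chi(|D|/K\Lambda)$, where $K$ is a large constant. At low energies we take $\Lambda=1$. Let $G(z,v)$ be the convolution kernel of $\Pi\mR_0$.

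\begin{lemma}\label{lem:G}
If $z\approx\Lambda\gtrsim1$, then
\be\label{eq:Ghigh}
G=e^{iz|v|}\Omega(z,v),\qquad \nabla_v^l\Omega=\tO\big(\Lambda^{\frac12}|v|^{-\frac12-l}\big),\quad l=0,1 .
\ee
For $|v|\ge\rho>0$ we have $\Omega=c_0(z/|v|)^{1/2}\big(1+\alpha\cdot v/|v|+O_\rho(\Lambda^{-1})\big)$, with $c_0\ne0$.

If $\Lambda=1$ and $z\ll1$, then
\begin{gather}
G=2m\,\hh(z\la v\ra)I_1+O(1),\qquad \partial_zG=-\tfrac m{\pi z}I_1+O(\la v\ra),\label{eq:Glow1}\\
|G|\les(z\la v\ra)^{-\frac12},\qquad |z\partial_z(e^{-iz|v|}G)|\les\la zv\ra^{-\frac12}.\label{eq:Glow2}
\end{gather}
\end{lemma}

\begin{proof}
The symbol of $(1-\Pi)\mR_0$ is smooth at scale $\Lambda$ in $z$ and in the frequency. Its kernel therefore decays rapidly in $\Lambda|v|\ge1$, together with its derivatives. In that region the claims follow from the asymptotics of $\hh$ if $z|v|\gtrsim1$, and from \eqref{eq:e01} and \eqref{eq:R0exp} otherwise. For $\Lambda|v|\le1$, convolve the locally integrable kernel of $\mR_0$ with the Schwartz kernel of $\Pi$. In the first case, scaling gives $\nabla^lG=\tO(\Lambda^{1+l})$. In the second case, \eqref{eq:R0exp} shows that $G-2mgI_1$ and its $z$-derivative are bounded.
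\end{proof}

\begin{lemma}\label{lem:cut}
Let $U(t)$ be the operator in Theorem~\ref{thm:low} or \ref{thm:high}, and let $w>0$ satisfy $w(t+\tau)\les\la\tau\ra w(t)$. If $K$ is large enough, independently of $\Lambda$, then the bound $\|\Pi U(t)\Pi\|_{L^1\to L^\infty}\le w(t)$ for all $t$ implies $\|U(t)\|_{L^1\to L^\infty}\le2w(t)$.
\end{lemma}

\begin{proof}
If $u$ and $Hu$ lie in $W^{1,2}\subset L^4$, then $D_mu\in L^4$, so $u\in W^{1,4}\subset L^\infty$. Thus bounded, compactly supported functions of $H$ map $L^2$ to $L^\infty$. Consequently
$$
N=\sup_t\|U(t)\|_{L^1\to L^\infty}/(w(t)+\eta)
$$
is finite for each $\eta>0$. The kernel of $T=(1-\Pi)D_m^{-1}$ has $L^1$ norm $O(1/K\Lambda)$. By Fourier inversion, $HU(t)=\int k(\tau)U(t+\tau)\,d\tau$ with $\int\la\tau\ra|k|\les\Lambda$. The identity
$$
U=\Pi U\Pi+T(HU-VU)+\Pi(UH-UV)T
$$
now gives $N\le1+CN/K$. Take $K\ge2C$ and let $\eta\to0$.
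\end{proof}

Conversely, $\|\Pi U\Pi\|_{L^1\to L^\infty}\les\|U\|_{L^1\to L^\infty}$. So it suffices to study the kernel of $\Pi U(t)\Pi$ at a point $(x,y)$. Taking adjoints, we may assume $|x|\le|y|$. Let $S(z)=(1+V\mR_0)^{-1}=1-V\mR_V$, acting on $L^{2,a}$. The resolvent identity reads
\be\label{eq:Gamma}
\Pi\mR_V\Pi=\Pi\mR_0\Pi-\Gamma,\qquad
\Gamma(z,x,y)=\int G(z,x-u)\,\big[S(z)VG(z,\cdot-y)\big](u)\,du .
\ee

\section{Perturbed waves around the threshold energy $m$}\label{sec:thr}

In this section $0<z\ll1$. Fix $\nu\in(0,\frac12)$ with $\gamma>3+2\nu$, and set
$$
\|\psi\|_E=\int\la u\ra^{-2-\nu}|\psi|\,du,\qquad \|\psi\|_{E_z}=\|\la zu\ra^{-1}\psi\|_E,\qquad [\phi,\psi]=\int\phi^*V\psi\,du .
$$
Then
\be\label{eq:mom}
\int\la u\ra^{1+\nu}|V\psi|\les\|\psi\|_E,\qquad
\int\la u\ra^{\nu}|V\psi|\le\int\frac{\la u\ra^{1+\nu}}{\la zu\ra}|V\psi|\les\|\psi\|_{E_z}.
\ee
By \eqref{eq:e01}, $|(z\partial_z)^k\mE|\les z^{\nu/2}\la zv\ra^k(\la v\ra^{\nu/2}+\log^-|v|)$ for $k=0,1$. Hence
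\be\label{eq:Ebd}
\|\mG_0V\|_{E_z\to E}\les1,\qquad \|\mE V\|_{E_z\to E}+\|z\partial_z\mE V\|_{E\to E_z}\les z^{\nu/2}.
\ee
The operator $\mG_0V$ is compact on $E$, because $u'\mapsto\la u'\ra^{-1}\mG_0(\cdot-u')$ is continuous with values in $E$ and vanishes at infinity.

Let $\mN$ be the space of bounded solutions of $H\psi=m\psi$, and let
$$
\ell_1=\big(iu_1,\tfrac1{2m}\big)^T,\qquad \ell_2=\big(iu_2,\tfrac i{2m}\big)^T .
$$
The next lemma is a version of the classification in \cite[Section 7]{EG}.

\begin{lemma}\label{lem:class}
We have $\psi\in\mN$ if and only if $\psi\in E$ and, for some $c_\psi\in\C$,
\be\label{eq:N}
\psi+\mG_0V\psi+c_\psi\bfe=0,\qquad[\bfe,\psi]=0 .
\ee
In that case, as $|u|\to\infty$,
\be\label{eq:asym}
\psi(u)=-c_\psi\bfe-\frac{im}\pi\sum_{j=1}^2[\ell_j,\psi]\frac{u_j}{|u|^2}\,\bfe+O(|u|^{-1-\nu}).
\ee
If $\|V\|_{0,\gamma}$ is small, there is no p-wave resonance or eigenvalue at $m$.
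\end{lemma}

\begin{proof}
If $\psi\in\mN$, then $\psi+\mG_0V\psi$ is annihilated by $D_m-m$. It is harmonic and grows at most logarithmically, so it is constant, and hence a multiple of $\bfe$. Boundedness of $\psi$ then forces $[\bfe,\psi]=0$.

Conversely, assume \eqref{eq:N}. The second condition allows us to add $\frac m\pi\log\la u\ra I_1$ to $\mG_0(u-u')$. This gives
$$
|\psi(u)+c_\psi\bfe|\les\int\big(\la u'\ra^\nu+|u-u'|^{-1}\mathbf 1_{|u-u'|<1}\big)|V\psi(u')|\,du'.
$$
Repeated use of Young's inequality shows that $\psi\in L^\infty$, so $\psi\in\mN$. If $c_\psi=0$, the same bound gives $\|\psi\|_\infty\les\|V\|_{0,\gamma}\|\psi\|_\infty$. Expanding $\mG_0(u-u')$ for large $|u|$ gives \eqref{eq:asym}, and the last claim follows.
\end{proof}

Put $\mN_p=\{\psi\in\mN:c_\psi=0\}$ and $\mN_e=\{\psi\in\mN_p:[\ell_1,\psi]=[\ell_2,\psi]=0\}$. By \eqref{eq:asym}, $\mN_e$ is the eigenspace at $m$, and $\mN_p\setminus\mN_e$ is the set of p-wave resonances.

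\begin{lemma}\label{lem:row}
Let $\phi\in\mN_p$. Then $[\phi,\mE V\psi]=\int k_\phi(z,u)V\psi(u)\,du$, where $|k_\phi|\les z$ and
$$
z^{-2}k_\phi=mg\sum_j[\phi,\ell_j]\ell_j(u)^*+g\,d_\phi\bfe^*+k_\phi^0(u)+\tO\big(z^\nu\la u\ra^{1+\nu}\big).
$$
Here $d_\phi\in\C$ and $|k^0_\phi|\les\la u\ra^{1+\nu}$. If $\phi\in\mN_e$, then $\int k_\phi^0V\phi=\frac1{2m}\|\phi\|_2^2$.
\end{lemma}

\begin{proof}
We have $k_\phi(z,u)=\int(V\phi)(u')^*\mE(u'-u)\,du'$, and $\la u'\ra^{2+\nu}V\phi\in L^1$ by \eqref{eq:asym}. Since $[\phi,\bfe]=0$, any term $F(u'-u)I_1$ of $\mE$ with scalar $F$ may be replaced by $(F(u'-u)-F(-u))I_1$. Applying this to $F(v)=2me_0(z|v|)$ and using $|e_0'|\les1$, we get $|k_\phi|\les z$.

Next, by \eqref{eq:e01},
$$
\mE=z^2g\,\mG_1+z^2\mG_2+2me_1(z|v|)I_1+\tO\big(z^{2+\nu}(\la v\ra^{1+\nu}+\log^-|v|)\big),
$$
where
$$
\mG_1=-\tfrac m2|v|^2I_1+\tfrac i2\alpha\cdot v+\tfrac1{2m},\qquad
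\mG_2=-\tfrac14(D_m+m)\big[|v|^2(G_0+\tfrac1{2\pi})\big]+\tfrac1{2m}G_0 .
$$
By the same subtraction and the mean value theorem, the $e_1$ term contributes $\tO(z^{2+\nu}\la u\ra^{1+\nu})$, and $\mG_2$ contributes a function $k_\phi^0$ of the stated size. The terms containing $g$ come from the identity
$$
\mG_1(u'-u)=m\sum_j\ell_j(u')\ell_j(u)^*+p(u')\bfe^*+\bfe\,p(u)^*,\qquad
p(u)=\big(\tfrac1{4m}-\tfrac m2|u|^2,\ \tfrac i2(u_1+iu_2)\big)^T,
$$
with $d_\phi=[\phi,p]$.

The expansion also holds for small positive imaginary $z$, that is, for $\lambda<m$. For $\phi\in\mN_e$ it gives $z^{-2}[\phi,\mE V\phi]\to\int k^0_\phi V\phi$. On the other hand $\mE V\phi=\phi+\mR_0V\phi=-(\lambda-m)\mR_0\phi$, so that
$$
[\phi,\mE V\phi]=(\lambda-m)\big(\|\phi\|_2^2+(\lambda-m)\la\mR_0\phi,\phi\ra\big).
$$
By the spectral theorem, $(\lambda-m)\mR_0\phi\to0$ as $\lambda\uparrow m$. Since $(\lambda-m)/z^2\to\frac1{2m}$, the last claim follows.
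\end{proof}

Let $\varrho$ be one of the functions $\varrho_0(z)=1/(z\log^2z)$ and $\varrho_1(z)=1/z$. We call a family $f(z)$, defined for $z$ in an interval, a \emph{$\varrho$-wave} if
$$
f=b_0(z)\bfe+zf_1,\qquad f_1=b_1(z)\ell_1+b_2(z)\ell_2+zf_2
$$
with scalars $b_j(z)$, and
$$
\|f\|_E+\sum_{k=1}^2\|\la u\ra^{-k}f_k\|_E\les1,\qquad
\|\partial_zf\|_{E_z}+\sum_{k=1}^2\|\la u\ra^{-k}\partial_zf_k\|_E\les\varrho(z).
$$

\begin{lemma}\label{lem:waves}
The plane waves $f_\omega=e^{iz\omega\cdot u}\big(1,\frac{z(\omega_1+i\omega_2)}{\lambda+m}\big)^T$, $\omega\in S^1$, are $\varrho_0$-waves. On the interval $z\ge1/|y|$, the columns of $(z|y|)^{1/2}e^{-iz|y|}G(z,u-y)$ are $\varrho_1$-waves. The bounds are uniform in $\omega$ and $y$.
\end{lemma}

\begin{proof}
For $f=f_\omega$ take $(b_0,b_1,b_2)=(1,\omega_1,\omega_2)$. Taylor's theorem gives
$$
|f_k|\les\la u\ra^k,\qquad|\partial_zf_k|\les z^{\frac\nu2-1}\la u\ra^{k+\frac\nu2},\qquad |\partial_zf|\les z^{\frac\nu2-1}\la u\ra^{\frac\nu2}\la zu\ra .
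$$

The second family is $(D_m+\lambda)h$, where $h(u)=(z|y|)^{1/2}e^{-iz|y|}(\Pi R_0)(u-y)$ is scalar. If $z|u|\le\frac12$, then $|u|\le|y|/2$ and $\nabla^lh=\tO(z^l)$. Up to errors $\tO(z^2\la u\ra^2)$, the two columns are then
$$
2mh(0)\bfe-2mi\sum_j\partial_jh(0)\ell_j\qquad\text{and}\qquad(-i\partial_1-\partial_2)h(0)\,\bfe .
$$
This defines $b_j=\tO(1)$. If $z|u|\ge\frac12$, then \eqref{eq:Glow2} gives $|(z\partial_z)^kf|\les(z|u|)^k\Theta$ for $k=0,1$, where $\Theta=1+(|y|/|u-y|)^{1/2}$. Hence $f_k=\tO(|u|^k\Theta)$ there for $k=1,2$. Finally, $\|\Theta\|_E\les1$.
\end{proof}

Set $\varpi(z)=1/(zg)$ if there is a p-wave resonance at $m$, and $\varpi(z)=1$ otherwise. We use the notation $\|\cdot\|_E$ and $\|\cdot\|_{E_z}$ also on $E\oplus\C$ and $E_z\oplus\C$.

\begin{prop}\label{prop:thr}
For small $z$ and any $\varrho$-wave $f$, the equation $\psi+\mR_0V\psi=f$ has a unique solution $\psi\in E$. The pair $\Psi=\varpi^{-1}(\psi,\,2mg[\bfe,\psi])$ satisfies
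$$
\|\Psi\|_E\les1,\qquad\|\partial_z\Psi\|_{E_z}\les\varrho(z).
$$
If there is a p-wave resonance and $f=f_\omega$, then as $z\to0$ the function $\varpi^{-1}\psi$ converges in $E$, uniformly in $\omega$, to some $\psi_\omega^0\in\mN$. These limits are not all zero.
\end{prop}

\begin{proof}
By \eqref{eq:R0exp}, the equation is equivalent to $L(z)(\psi,c)=(f,0)$, where
$$
L(z)(\psi,c)=\Big(\psi+\mG_0V\psi+c\,\bfe+\mE V\psi,\ \ [\bfe,\psi]-\frac c{2mg}\Big).
$$
The limit $L(0)$ is a compact perturbation of the identity on $E\oplus\C$. Its kernel is $\{(\phi,c_\phi):\phi\in\mN\}$, so $\dim\mN<\infty$. We shall rescale the equations that degenerate at $z=0$.

Choose a basis of $\mN_e$, and extend it first to a basis of $\mN_p$ and then to a basis $\{\phi_k\}$ of $\mN$. Call the three groups of indices types $e$, $p$ and $s$. The functionals $\xi_k(f,b)=[\phi_k,f]+\overline{c_{\phi_k}}\,b$ are linearly independent and satisfy $\xi_kL(0)=0$, both by \eqref{eq:N}. Hence
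$$
\xi_kL(z)(\psi,c)=[\phi_k,\mE V\psi]-\overline{c_{\phi_k}}\,c/(2mg).
$$
Pick $\Xi_k\in E\oplus\C$ with $\xi_j(\Xi_k)=\delta_{jk}$. Let $n_k$ be $z^2$, $z^2g$, $1/g$ for the types $e$, $p$, $s$ respectively. Let $d_k=0$ for type $s$, and $d_k=d_{\phi_k}$ otherwise. Define
$$
\tilde\xi_k(f,b)=n_k^{-1}\big(\xi_k(f,b)-z^2g\,d_kb\big),\qquad C(z)=1+\sum_k\Xi_k(\tilde\xi_k-\xi_k).
$$
An element $(f,b)$ of the kernel of $C(z)$ has the form $\sum x_k\Xi_k$ with $x_k=z^2gd_kb$. So $C(z)$ is injective for small $z>0$, and we may replace $L$ by $\widetilde L=CL$.

By Lemma~\ref{lem:row}, the functionals $r_k=\tilde\xi_kL$ are
\begin{align*}
r_k(\psi,c)&=-\overline{c_{\phi_k}}\,c/2m+g[\phi_k,\mE V\psi]&&\text{(type $s$)},\\
r_k(\psi,c)&=m\textstyle\sum_j[\phi_k,\ell_j][\ell_j,\psi]+g^{-1}q_k(\psi,c)&&\text{(type $p$)},\\
r_k(\psi,c)&=q_k(\psi,c)&&\text{(type $e$)},
\end{align*}
where $q_k(\psi,c)=d_kc/2m+\int\big(k^0_{\phi_k}+\tO(z^\nu\la u\ra^{1+\nu})\big)V\psi$. By \eqref{eq:mom} and \eqref{eq:Ebd}, the $r_k$ converge in norm on $E\oplus\C$ as $z\to0$, and their derivatives are $O(\varrho_0)$. They are also uniformly bounded on $E_z\oplus\C$. Indeed, for types $p$ and $e$ the kernel applied to $V\psi$ is $O(\min(\la u\ra^{1+\nu},z^{-1}))$, because $|k_\phi|\les z$. Therefore $\widetilde L=1+\mK(z)$, where
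\be\label{eq:K}
\|\mK\|_{E_z\to E}\les1,\qquad\|\partial_z\mK\|_{E\to E_z}\les\varrho_0,
\ee
and $\mK(z)$ converges in norm on $E\oplus\C$ to a compact operator.

We claim that $\widetilde L(0)=L(0)+\sum\Xi_kr_k|_{z=0}$ is injective. Suppose that it annihilates $(\psi,c)$. Applying $\xi_k$ shows that $r_k|_{z=0}(\psi,c)=0$ for all $k$. So $\psi\in\mN$ and $c=c_\psi$. The equation of type $s$ gives $c=0$; if there is no such equation, then $\mN=\mN_p$ and $c=0$ anyway. The equations of type $p$ then give $\sum_j|[\ell_j,\psi]|^2=0$, so $\psi\in\mN_e$. Those of type $e$ give $\|\psi\|_2^2=0$, by Lemma~\ref{lem:row}. This proves the claim.

It follows that $\widetilde L^{-1}$ is uniformly bounded on $E\oplus\C$ for small $z$. By \eqref{eq:K} and the formula $\widetilde L^{-1}=1-\widetilde L^{-1}\mK$, it is also uniformly bounded on $E_z\oplus\C$. Now $\widetilde L\Psi=F$, where
$$
F=\varpi^{-1}\Big((f,0)+\sum_k\Xi_k(n_k^{-1}-1)[\phi_k,f]\Big).
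$$
For the types $e$, $p$, $s$, the number $n_k^{-1}[\phi_k,f]$ equals $[\phi_k,f_2]$, $(zg)^{-1}[\phi_k,f_1]$, $zg[\phi_k,f_1]$ respectively. So $\|F\|_E\les1$ and $\|\partial_zF\|_{E_z}\les\varrho$. The bounds on $\Psi$ follow, since $\partial_z\Psi=\widetilde L^{-1}(\partial_zF-(\partial_z\mK)\Psi)$.

In the situation of the last statement, $F$ tends to $\sum_{k\text{ of type }p}\Xi_k[\phi_k,\omega_1\ell_1+\omega_2\ell_2]$. This is nonzero for some $\omega$. Hence $\Psi$ converges, with a nonzero limit for that $\omega$. The limit lies in $\ker L(0)$ because $L\Psi=zg\,(f,0)\to0$.
\end{proof}

\section{Low energy dispersive estimates}\label{sec:low}

We first convert Proposition~\ref{prop:thr} into bounds that are uniform in space. The subtraction of the logarithmic term below goes back to \cite{Sch}.

\begin{lemma}\label{lem:eval}
Let $\psi$ be as in Proposition~\ref{prop:thr}, and let $F(z,x)=\varpi^{-1}\int G(z,x-u)V\psi(u)\,du$. Then $e^{-iz|x|}F=\tO(1)$. If $\varrho=\varrho_0$, the total variation of $F$ on $\{z:z\la x\ra\le3\}$ is $O(1)$. Both bounds are uniform in $x$.
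\end{lemma}

\begin{proof}
Write $\Psi=(\Psi_1,\Psi_2)$ and $k(z,u)=G(z,x-u)-2m\hh(z\la x\ra)I_1$. Then
$$
F=\int k\,V\Psi_1\,du+\frac{\hh(z\la x\ra)}g\,\Psi_2\,\bfe .
$$
By \eqref{eq:Glow1} and \eqref{eq:Glow2},
$$
|k|\les1+\log\la u\ra,\qquad|z\partial_z(e^{-iz|x|}k)|\les\la u\ra,\qquad|\partial_zk|\les\la x\ra+\la u\ra .
$$
Also $e^{-iz|x|}\hh(z\la x\ra)/g=\tO(1)$. The function
$$
\frac{\hh(z\la x\ra)}g=1-\frac{\log\la x\ra}{2\pi g}+\frac{e_0(z\la x\ra)}g
$$
has total variation $O(1)$ on $\{z\la x\ra\le3\}$, because $|g|\gtrsim1+\log\la x\ra$ there. Both claims now follow from \eqref{eq:mom}, Proposition~\ref{prop:thr} and the integrability of $\varrho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The kernel of $\Pi U(t)\Pi$ is bounded, so we may take $|t|$ large. Let $|x|\le|y|$ and $R=\max(1,|y|)$. Split \eqref{eq:Stone} using $\chi(zR)$ and $1-\chi(zR)$, and call the resulting kernels $I$ and $II$.

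For $I$ we use the identities
$$
\mR_V^+-\mR_V^-=(1-\mR_V^+V)(\mR_0^+-\mR_0^-)(1-V\mR_V^-),\qquad
\mR_0^+-\mR_0^-=\frac{i(\lambda+m)}{4\pi}\int_{S^1}f_\omega(x)f_\omega(y)^*d\omega .
$$
The function $\psi_\omega=(1-\mR_VV)f_\omega$ lies in $E$, so it is the solution given by Proposition~\ref{prop:thr}. With $F_\omega=\varpi^{-1}\Pi\psi_\omega$ we obtain
$$
I=\int_0^\infty e^{-it\lambda}\frac z\lambda|\varpi|^2A(z)\,dz,\qquad
A=\frac{\lambda+m}{8\pi^2}\Phi(\lambda)\chi(zR)\int_{S^1}F_\omega(z,x)F_\omega(z,y)^*d\omega .
$$
Since $\Pi\psi_\omega=f_\omega-G*V\psi_\omega$, Lemma~\ref{lem:eval} shows that $A=\tO(1)$ and that $A$ has total variation $O(1)$. If $\varpi=1$, one integration by parts gives $|I|\les|t|^{-1}$.

If $\varpi=1/(zg)$, integration by parts shows that the region $z>|t|^{-1/2}$ contributes $O(\log^{-2}|t|)$. In the remaining region we use $e^{-it\lambda}=e^{-itm}+O(|t|z^2)$. Thus
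\be\label{eq:pw}
I=e^{-itm}\int_0^{|t|^{-1/2}}\frac{A(z)}{\lambda\,z|g|^2}\,dz+O(\log^{-2}|t|)=O(1/\log|t|).
\ee

For $II$ we use \eqref{eq:Gamma}. The free terms contribute the full free evolution minus the term $I$ for $V=0$, which is $O(|t|^{-1})$. By Lemmas~\ref{lem:waves} and \ref{lem:eval},
$$
\Gamma(z,x,y)=e^{iz(|x|+|y|)}\,\varpi\,(zR)^{-\frac12}\,\tO(1),\qquad zR\ge1 .
$$
Consider a smooth dyadic piece $z\approx\zeta\gtrsim1/R$ of its contribution. The phase is $-t\lambda+z(|x|+|y|)$, and the amplitude has total variation $O(|\varpi(\zeta)|\,\zeta(\zeta R)^{-1/2})$. For the $O(1)$ values of $\zeta$ with $|t|\zeta\approx R$, van der Corput's second derivative test gives the bound $|\varpi(\zeta)|/|t|$. For the others, the first derivative test gives $|\varpi(\zeta)|(\zeta R)^{-1/2}/|t|$. So $|II|\les|t|^{-1}$ if $\varpi=1$. In the p-wave case each piece is $O(\min(\zeta,1/(\zeta|t|)))$, and $|II|\les|t|^{-1/2}$. The upper bounds now follow from Lemma~\ref{lem:cut}.

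For the lower bound, take $\omega$ with $\psi^0_\omega\neq0$. For large $K$ we have
$$
\|(1-\Pi)\psi_\omega^0\|_\infty\le CK^{-1}\|(m-V)\psi^0_\omega\|_\infty<\|\psi^0_\omega\|_\infty .
$$
Hence $\Pi\psi_\omega^0(x)\neq0$ for some $x$. With $y=x$, the limit $A(0+)$ exists and is nonzero. So \eqref{eq:pw} gives $|I+II|\gtrsim1/\log|t|$.
\end{proof}

\section{Resolvent estimates away from the threshold}\label{sec:plane}

We begin by removing the continuity hypothesis from the limiting absorption principle of \cite{EGG}, for our class of potentials. We use a Morawetz multiplier with a large parameter. For related estimates with bounded magnetic potentials, see \cite{LSV} and the references there.

\begin{prop}\label{prop:LAP}
For every $z_0>0$ we have $\sup_{z\ge z_0}\|\mR_V\|_{L^{2,1}\to L^{2,-1}}<\infty$. If $\|V\|_{0,\gamma}\le M$ and $z_0\ge z_0(M)$, the bound depends on $V$ only through $M$.
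\end{prop}

\begin{proof}
Only large $\lambda$ needs to be considered. Let $(H-\zeta)u=f\in L^{2,1}$, with $\zeta=\lambda+i\eps$ and $0<\eps\le1$. Put $F=f-Vu$, $P=\chi(|D|/2\lambda)$ and $v=Pu$. Then $\|u-v\|_2\les\lambda^{-1}\|F\|_2$, $\ \eps\|u\|_2^2\le|\la f,u\ra|$, and
\be\label{eq:helm}
(-\Delta+m^2-\zeta^2)v=\lambda F_1,\qquad F_1=\lambda^{-1}(D_m+\zeta)PF .
\ee
For $N\ge2$ let $w=e^{-N/\la x\ra}$ and $\|u\|_\pm^2=\int w\la x\ra^{\pm2}|u|^2$. The map $F\mapsto F_1$ is convolution with a kernel of size $O(\lambda^2\la\lambda x\ra^{-10})$. So for $\lambda\ge\lambda(N)$ we have
$$
\|F_1\|_+\le C\|F\|_+\le C(\|f\|_++M\|u\|_-),
$$
with $C$ independent of $N$. Write $\mathrm{Err}$ for any quantity bounded by
$$
C_{N,M}\lambda^2\big(\lambda^{-1}\|u\|_-^2+\|f\|_+^2+\|f\|_+\|u\|_-\big).
$$
Pairing \eqref{eq:helm} with $w\la x\ra^{-2}v$ gives $\lambda^2\|v\|_-^2\le\|\nabla v\|_-^2+\mathrm{Err}$.

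Choose $\Theta$ with $\nabla\Theta=wx/\la x\ra$, and put $v'=\la x\ra^{-1}x\cdot\nabla v$. Then
$$
\nabla^2\Theta(\nabla v,\nabla\bar v)=w\Big(\frac{|\nabla v|^2-|v'|^2}{\la x\ra}+\frac{N|v'|^2}{\la x\ra^2}\Big)\ge\frac w{\la x\ra^2}\big(|\nabla v|^2+(N-1)|v'|^2\big).
$$
The operator $A=\nabla\Theta\cdot\nabla+\frac12\Delta\Theta$ is antisymmetric, and
$$
\operatorname{Re}\la Av,-\Delta v\ra=\int\nabla^2\Theta(\nabla v,\nabla\bar v)-\frac14\int\Delta^2\Theta\,|v|^2 .
$$
Also $|\operatorname{Im}\zeta^2|\,|\la Av,v\ra|\le C_N\lambda^2\eps\|u\|_2^2=\mathrm{Err}$. Pairing \eqref{eq:helm} with $Av$ therefore gives
$$
\|\nabla v\|_-^2+(N-1)\|v'\|_-^2\le\lambda\|F_1\|_+\|v'\|_-+\mathrm{Err}.
$$
Altogether, $\lambda^2\|u\|_-^2\le CM^2(N-1)^{-1}\lambda^2\|u\|_-^2+\mathrm{Err}$. Taking first $N$ and then $\lambda$ large yields $\|u\|_-\les\|f\|_+$, uniformly in $\eps$.
\end{proof}

Consequently $S$ and $\partial_zS=-SV(\partial_z\mR_0)S$ are uniformly bounded on $L^{2,a}$ for $z\gtrsim1$.

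We now come to the main estimate. Let $\tau_h$ denote translation by $h$, and let
$$
\|f\|_{\mathcal B^s}=\|f\|_{(a)}+\sup_{0<|h|\le1}|h|^{-s}\|\tau_hf-f\|_{(a)} .
$$

\begin{prop}\label{prop:plane}
Let $\omega\in S^1$, $\eps>0$ and $\Lambda\gtrsim1$. Suppose that $f(z,u)$ is supported in $z\in[\Lambda/2,2\Lambda]$ and satisfies
\be\label{eq:fhyp}
\|f(z)\|_{\mathcal B^s}+\Lambda\|\partial_zf(z)\|_{\mathcal B^s}\le1 .
\ee
Then $S(z)[e^{iz\omega\cdot u}f]=e^{iz\omega\cdot u}\int_\R e^{izq}w_q(u)\,dq$, where
$$
\int\|w_q\|_{(a)}\,dq+\sup_{0<|h|\le1}|h|^{-s}\int\|\tau_hw_q-w_q\|_{(a)}\,dq\les\Lambda^\eps .
$$
\end{prop}

We choose coordinates in which $\omega=(1,0)$, rotating $\alpha$ accordingly. Put
$$
\mM=e^{-izu_1}\mR_0e^{izu_1},\qquad\mS=(1+V\mM)^{-1}=e^{-izu_1}Se^{izu_1}.
$$
Since $a-1>\frac12$, both $\mM$ and $\partial_z\mM$ are bounded from $L^{2,a}$ to $L^{2,-a}$. Hence $\mS$ and $\partial_z\mS$ are bounded on $L^{2,a}$.

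Fix $b\in(0,\frac12)$. For a function $F(z)=\int e^{izq}\check F(q)\,dq$ with values in a Hilbert space, let
$$
\tn F\rho=\|(\rho+|q|)^b\check F\|_{L^2_q}.
$$
Interpolation between $b=0$ and $b=1$ gives, for operator-valued $T(z)$,
\be\label{eq:mult}
\tn{TF}\rho\les\sup_z\big(\|T\|+\rho^{-1}\|\partial_zT\|\big)\,\tn F\rho .
\ee
Let $X$ and $Y$ be the spaces of $L^{2,a}$-valued functions supported in $[\Lambda/2,2\Lambda]$, with norms $\tn\cdot{1/\Lambda}$ and $\tn\cdot1$. Multipliers acting on them are smoothly cut off to $[\Lambda/3,3\Lambda]$ without further mention. We have $\|F\|_X\les\|F\|_Y\les\Lambda^b\|F\|_X$, and $\mS$ is bounded on $Y$ by \eqref{eq:mult}. Our goal is to show that $\mS$ is bounded on $X$.

The operator $\mM$ is a Fourier multiplier with symbol
$$
\frac{\alpha\cdot(\eta+z\omega)+m\beta+\lambda}{|\eta|^2+2z\eta_1-i0}.
$$
For $|\eta_2|\le\Lambda/10$ and $z\in[\Lambda/5,5\Lambda]$ set
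$$
\zeta=\sqrt{z^2-\eta_2^2},\qquad\varphi=\zeta-z,\qquad n=\chi(20\eta_2/\Lambda)\,\frac{\alpha_1\zeta+\alpha_2\eta_2+m\beta+\lambda}{2\zeta}.
$$
Let $\mM_F$ be the multiplier with symbol $n/(\eta_1-\varphi-i0)$, and let $\mM_B=\mM-\mM_F$. The operator $\mM_F$ describes forward propagation: after taking the Fourier transform in $u_2$,
\be\label{eq:MF}
\widehat{\mM_FF}(z,u_1,\eta_2)=i\int_0^\infty n\,e^{ip\varphi}\,\widehat F(z,u_1-p,\eta_2)\,dp .
\ee
In the next two lemmas, $W$ is any matrix function with $|W|\le\la u\ra^{-\gamma}$.

\begin{lemma}\label{lem:F}
For all $k\ge1$ we have $\|(W\mM_F)^k\|_{X\to X}\le C^k/\sqrt{k!}$.
\end{lemma}

\begin{proof}
We first show that for fixed $\eta_2$, $P\ge1$ and $\C^2$-valued $h_p(z)$,
\be\label{eq:1d}
\Big[\!\!\Big[\int_0^Pne^{ip\varphi}h_p\,dp\Big]\!\!\Big]_{1/\Lambda}\les P^{\frac12}\Big(\int_0^P\tn{h_p}{1/\Lambda}^2\,dp\Big)^{\frac12}.
\ee
Note that $\partial_z\varphi\approx\kappa:=\eta_2^2/\Lambda^2$. Let $Q=P\kappa+1/\Lambda$. By \eqref{eq:mult}, multiplication by $ne^{ip\varphi}$ is bounded in the norm $\tn\cdot Q$. This proves \eqref{eq:1d} whenever $\tn{h_p}Q\approx\tn{h_p}{1/\Lambda}$. That is the case if $P\kappa\le1/\Lambda$, and also if $\check h_p$ is supported in $|q|\ge Q$.

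So we may assume that $Q\approx P\kappa$ and that $\check h_p$ is supported in $|q|\le Q$. The integral in \eqref{eq:1d} is then $\int_{|q|\le Q}B_q\,dq$, where
$$
B_q(z)=n\,e^{izq}\int_0^Pe^{ip\varphi(z)}\check h_p(q)\,dp .
$$
Change variables from $z$ to $\varphi$ and apply Plancherel's theorem in $p$. This gives
$$
\|B_q\|_{L^2_z}+Q^{-1}\|\partial_zB_q\|_{L^2_z}\les\kappa^{-\frac12}\|\check h_p(q)\|_{L^2_p},
$$
and so $\tn{B_q}Q\les Q^b\kappa^{-1/2}\|\check h_p(q)\|_{L^2_p}$. Since $b<\frac12$,
$$
\int_{|q|\le Q}\|\check h_p(q)\|_{L^2_p}\,dq\les Q^{\frac12-b}\big\||q|^b\check h_p(q)\big\|_{L^2_{p,q}} .
$$
As $Q/\kappa\approx P$, we obtain \eqref{eq:1d}.

Let $\mathsf E_F(r)=\|\mathbf 1_{u_1<r}F\|_X^2$. Split \eqref{eq:MF} into $p\le1$ and dyadic ranges of $p$. Apply \eqref{eq:1d}, Plancherel's theorem in $u_2$, and the inequality $\la p\ra\les\la u_1\ra\la u_1-p\ra$. For each $u_1$ this yields
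$$
\big\|(\Lambda^{-1}+|q|)^b(\mM_FF)^\vee\big\|^2_{L^2_{q,u_2}}\les\la u_1\ra^2\,\mathsf E_F(u_1).
$$
Hence
$$
\mathsf E_{W\mM_FF}(r)\les\int_{-\infty}^r\la u_1\ra^{2+2a-2\gamma}\,\mathsf E_F(u_1)\,du_1 .
$$
The weight is integrable because $\gamma-a>\frac32$. Iterating this inequality proves the lemma.
\end{proof}

\begin{lemma}\label{lem:B}
We have $\|W\mM_B\|_{X\to Y}\les1$.
\end{lemma}

\begin{proof}
On the support of $n$ we have $|\eta|^2+2z\eta_1=(\eta_1-\varphi)(\eta_1+z+\zeta)$. So the symbol of $\mM_B$ is $N/(|\eta|^2+2z\eta_1-i0)$, where
$$
N(z,\eta)=\alpha\cdot(\eta+z\omega)+m\beta+\lambda-(\eta_1+z+\zeta)n .
$$
For $|\eta|\le\Lambda/20$ we have $N=(\eta_1-\varphi)(\alpha_1-n)$, and the singularity cancels.

Put $z_*(\eta)=-|\eta|^2/2\eta_1$, so that $|\eta|^2+2z\eta_1=2\eta_1(z-z_*)$. Let $\tilde\chi$ be smooth, equal to $1$ on $[\frac14,4]$ and supported in $[\frac15,5]$. The function
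$$
A(\eta)=\tilde\chi(z_*/\Lambda)N(z_*,\eta)/2\eta_1
$$
vanishes for $|\eta|\le\Lambda/20$. It is therefore a symbol of order zero supported where $-\eta_1\approx|\eta|\approx\Lambda$. For $z\in[\Lambda/3,3\Lambda]$ the symbol of $\mM_B$ equals
$$
\frac{A(\eta)}{z-z_*+i0}+B(z,\eta),\qquad|B|+|\partial_zB|\les\Lambda^{-1}.
$$
For $|\eta|\le\Lambda/20$ this follows from the cancellation above. For larger $\eta$ with $z_*\in[\Lambda/4,4\Lambda]$, $B$ is a difference quotient of $N/2\eta_1$. For the remaining $\eta$ we have $\big||\eta|^2+2z\eta_1\big|\gtrsim|\eta|^2$ and $|z-z_*|\gtrsim\Lambda$.

By \eqref{eq:mult}, $\|WBF\|_Y\les\Lambda^{-1}\|F\|_Y\les\|F\|_X$. The other term acts on $\check F$ by convolution in $q$ with $-i\mathbf 1_{q>0}A(D)e^{-iqz_*(D)}$. On the support of $A$ we have $|\nabla z_*|=z_*/|\eta_1|\ge\frac12$. By nonstationary phase, the kernel of $A(D)e^{-iqz_*(D)}$ is $O(\Lambda^2(\Lambda q)^{-k})$ for every $k$ when $q\ge1$ and $|u-u'|\le q/4$. Where $|u|$ or $|u'|$ exceeds $q/8$, we use $L^2$ boundedness and the weights. This shows that
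$$
\|A(D)e^{-iqz_*(D)}\|_{L^{2,a}\to L^{2,-a}}\les\la q\ra^{-a}.
$$
Since $\la q\ra^{b-a}\in L^1\cap L^2$, Young's inequality bounds the contribution of this term by
$$
\|\check F\|_{L^1(|q|\le1)}+\||q|^b\check F\|_{L^2(|q|>1)}\les\|F\|_X.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
By Lemma~\ref{lem:F}, $1+V\mM_F$ is invertible on $X$. The identity
$$
\mS=(1-\mS V\mM_B)(1+V\mM_F)^{-1},
$$
Lemma~\ref{lem:B} and the boundedness of $\mS$ on $Y$ show that $\mS$ is bounded on $X$. So is $W\mM$. Both operators are also bounded on the space $Z$ with norm $\|\la q\ra\check F\|_{L^2_qL^{2,a}}$.

Let $F=\mS f$ and $w_q=\check F(q)$. Since $\mM$ commutes with translations,
$$
\tau_hF-F=\mS\big[\tau_hf-f-(\tau_hV-V)\mM\tau_hF\big].
$$
By \eqref{eq:fhyp}, both $f$ and $|h|^{-s}(\tau_hf-f)$ have norm $O(\Lambda^{1/2-b})$ in $X$ and $O(\Lambda^{1/2})$ in $Z$. The same is therefore true of $F$ and $|h|^{-s}(\tau_hF-F)$. Finally, splitting at $|q|=\Lambda^2$ gives
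$$
\int\|\check F(q)\|_{(a)}\,dq\les\Lambda^{1-2b}\|F\|_X+\Lambda^{-1}\|F\|_Z\les\Lambda^{3(\frac12-b)},
$$
and likewise for the differences. Take $b$ close to $\frac12$.
\end{proof}

\section{High energy dispersive estimates}\label{sec:high}

Let $c(z)=\tO(1)$ be supported in $z\approx\Lambda$, and put
$$
\delta=\Lambda^{-1}+|t|\Lambda^{-2},\qquad\mu_*=\Lambda\min(1,\delta)^{\frac12}.
$$
On the support of $c$ we have $\lambda''\approx\Lambda^{-3}$ and $t\lambda'(z)=t\lambda'(\Lambda)+O(\delta)$. The trivial bound and van der Corput's lemma therefore give
\be\label{eq:vdc}
\Big|\int e^{-it\lambda+iz\ell}c(z)\,dz\Big|\les\Big(\frac\Lambda\delta\Big)^{\frac12}\Big\la\frac{\ell-t\lambda'(\Lambda)}\delta\Big\ra^{-1},\qquad\ell\in\R .
\ee

\begin{lemma}\label{lem:J}
For $x\in\R^2$, $\ell\in\R$ and $\omega\in S^1$, let
$$
J(w)=\iint e^{-it\lambda+iz\ell}c(z)\,G(z,x-u)\,e^{iz\omega\cdot u}w(u)\,du\,dz .
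$$
Then, uniformly in $x,\ell,\omega$ and $\mu\ge1$,
\begin{align}
|J(w)|&\les(\Lambda/\delta)^{\frac12}\mu_*^{\frac12}\|w\|_{(a)},\label{eq:J0}\\
|J(w)|&\les(\Lambda/\delta)^{\frac12}\big(\mu^{\frac12}\|w\|_{(a)}+\mu^{-\frac12}\|\nabla w\|_{(a)}\big).\label{eq:J1}
\end{align}
\end{lemma}

\begin{proof}
Use polar coordinates $(r,\vartheta)$ for $x-u$, with $\vartheta$ measured from $\omega$. By \eqref{eq:Ghigh}, the phase is $-t\lambda+z(\ell+\omega\cdot x+r(1-\cos\vartheta))$. The amplitude $r\Omega$ and its $\vartheta$-derivative are $\tO((\Lambda r)^{1/2})$. Let $W_0(r)$ and $W_1(r)$ be the $L^2$ norms of $w$ and $\nabla w$ on the circle $|x-u|=r$, with respect to arc length. Since $|u|\ge|r-|x||$, the Cauchy--Schwarz inequality gives
\be\label{eq:W}
\int_0^\infty(1+r^{-\frac14})W_k(r)\,dr\les\|\nabla^kw\|_{(a)},\qquad k=0,1 .
\ee

The set of $\vartheta$ for which $r\cos\vartheta$ lies in a given interval of length $\delta$ has measure $O(\min(1,\delta/r)^{1/2})$. So \eqref{eq:vdc} and Cauchy--Schwarz in $\vartheta$ give
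$$
|J(w)|\les(\Lambda/\delta)^{\frac12}\Lambda^{\frac12}\int_0^\infty\min(1,\delta/r)^{\frac14}W_0(r)\,dr .
$$
With \eqref{eq:W} this proves \eqref{eq:J0}.

For \eqref{eq:J1}, let $\vartheta_0=\max(\mu/\Lambda,(\Lambda r)^{-1/2})$. Insert $\chi(\sin\vartheta/\vartheta_0)$, integrate by parts in $\vartheta$ in the complementary term, and then apply \eqref{eq:vdc}. This bounds $(\delta/\Lambda)^{1/2}|J(w)|$ by the integral over $r$ of
$$
(\Lambda r)^{\frac12}\int_{|\sin\vartheta|\le2\vartheta_0}|w|\,d\vartheta+(\Lambda r)^{-\frac12}\int_{|\sin\vartheta|\ge\vartheta_0}\Big(\frac{r|\nabla w|}{|\sin\vartheta|}+\frac{|w|}{\sin^2\vartheta}\Big)d\vartheta .
$$
The first term is $O(\mu^{1/2}W_0)$ if $\vartheta_0=\mu/\Lambda$, and $O(\sup_\vartheta|w|)$ otherwise. The second is $O(\mu^{-1/2}W_1+\sup_\vartheta|w|)$. Moreover,
$$
\sup_\vartheta|w|\les(W_0W_1)^{\frac12}+\int|w|\,d\vartheta .
$$
In view of \eqref{eq:W}, it remains to bound $\iint|w|\,d\vartheta\,dr=\int|w|\,|x-u|^{-1}du$. Splitting at $|x-u|=1/\mu$ and $|x-u|=1$ bounds this by $\mu^{-1/2}\|w\|_4+\mu^{1/2}\|w\|_2+\|w\|_1$. Sobolev embedding finishes the proof.
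\end{proof}

\begin{lemma}\label{lem:planedecay}
If $f$ is as in Proposition~\ref{prop:plane}, then, uniformly in $x,\ell,\omega$,
$$
\Big|\iint e^{-it\lambda+iz\ell}G(z,x-u)\,S(z)[e^{iz\omega\cdot u}f](u)\,du\,dz\Big|\les\Lambda^{2\eps}(\Lambda/\delta)^{\frac12}\mu_*^{\frac12-s}.
$$
\end{lemma}

\begin{proof}
Take $c=1$ on $[\Lambda/2,2\Lambda]$. The integral is then $\int J(w_q)\,dq$, with $\ell+q$ in place of $\ell$ in the definition of $J$. Let $A_\mu$ be a standard mollifier supported in $|h|\le1/2\mu$, and choose $M\ge0$ with $2^M\approx\mu_*$. Write
$$
w_q=A_1w_q+\sum_{j=1}^M(A_{2^j}-A_{2^{j-1}})w_q+(1-A_{2^M})w_q .
$$
Apply \eqref{eq:J1} with $\mu=1$ to the first term and with $\mu=2^j$ to the $j$th summand. Apply \eqref{eq:J0} to the last term. The $j$th summand, and its gradient divided by $2^j$, are averages of $\tau_hw_q-w_q$ over $|h|\le2^{-j}$ with bounded weights. The last term is such an average with $j=M$. By Proposition~\ref{prop:plane}, the total is at most a constant times
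$$
\Lambda^\eps(\Lambda/\delta)^{\frac12}\sum_{j=0}^M2^{j(\frac12-s)}.\qedhere
$$
\end{proof}

Now let $c(z)=\Phi(z/\Lambda)z/\lambda$. By \eqref{eq:Gamma}, the free estimate and Lemma~\ref{lem:cut}, the next proposition implies Theorem~\ref{thm:high}. Its additional statements are needed in Section~\ref{sec:sharp}.

\begin{prop}\label{prop:high}
For $|x|\le|y|$, the integral $\mathcal I=\int e^{-it\lambda}c(z)\Gamma(z,x,y)\,dz$ is bounded by a constant times the right side of \eqref{eq:high}. For $t<0$ it is $O(\Lambda^2/\la t\ra)$.

If $s=0$, $\|V\|_{0,\gamma}\le1$ and $\Lambda$ is large, the constants do not depend on $V$. In that case, replacing $S$ by $S-1$ in $\Gamma$ gives an integral of size $O(\|V\|_{0,\gamma}^2\Lambda^{5/2+\eps}/\la t\ra)$.
\end{prop}

\begin{proof}
By \eqref{eq:Ghigh} and $a>\frac32$, the function $e^{-iz|x|}G(z,x-\cdot)$ and its $z$-derivative are $O(\Lambda^{1/2})$ in $L^{2,-a}$. So $e^{-iz(|x|+|y|)}\Gamma$ and its $z$-derivative are $O(\Lambda)$. Hence $|\mathcal I|\les\Lambda^2$, and the first derivative test gives $|\mathcal I|\les\Lambda^2/|t|$ unless $t\approx|x|+|y|$. We may therefore assume that $t\approx R:=|y|\gg1$.

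Split the source $VG(z,u-y)$ using $\chi(4|u|/R)$. Since $\gamma-a>\frac32$, the part supported in $|u|\ge R/4$ is $O(\Lambda^{1/2}/R)$ in $L^{2,a}$. It contributes $O(\Lambda^2/t)$.

We cut the remaining part into pieces on which the wave is almost plane. Let $d=\min(1,(R/\Lambda)^{1/2})$. Let $\{\chi_n\}$ be a smooth partition of unity in the argument of $u-y$, measured from $-y$, with $\chi_n$ supported within $d/R$ of $nd/R$. Denote the central direction of the $n$th sector by $\omega_n$. Inside $|u|\le R/2$, this sector lies in a strip of width $O(d)$, and on it $\la u\ra\gtrsim\la nd\ra$. There the function $\phi_n=|u-y|-\omega_n\cdot(u-y)$ satisfies
$$
|\phi_n|\les d^2/R\le1/\Lambda,\qquad|\nabla\phi_n|\les d/R\le1/(\Lambda d).
$$
We have
$$
c(z)\chi(4|u|/R)VG(z,u-y)=\sum_ne^{iz\omega_n\cdot(u-y)}f_n,\qquad
f_n=c(z)\chi(4|u|/R)\chi_ne^{iz\phi_n}V\Omega(z,u-y).
$$
The product of the factors of $f_n$ other than $V$ is $\tO((\Lambda/R)^{1/2})$, and taking its gradient costs a factor $1/d$. Treating $|h|\le d$ and $|h|>d$ separately, we find
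$$
\|f_n\|_{\mathcal B^s}+\Lambda\|\partial_zf_n\|_{\mathcal B^s}\les(\Lambda/R)^{\frac12}d^{\frac12-s}\la nd\ra^{a-\gamma+\frac12}.
$$
The last exponent is less than $-1$. Applying Lemma~\ref{lem:planedecay} and summing over $n$, we bound the contribution of these pieces by
$$
\Lambda^{2\eps}(\Lambda/t)^{\frac12}\,d^{-\frac12-s}\,(\Lambda/\delta)^{\frac12}\mu_*^{\frac12-s}.
$$
If $t\ge\Lambda$, then $d\approx1$, $\delta\approx t/\Lambda^2$ and $\mu_*\approx\min(\Lambda,t^{1/2})$. If $t\le\Lambda$, then $d\approx(t/\Lambda)^{1/2}$, $\delta\approx1/\Lambda$ and $\mu_*\approx\Lambda^{1/2}$. In both cases the expression is comparable to $\Lambda^{2+2\eps}t^{-1}\min(\Lambda,t^{1/2})^{1/2-s}$. Since $\eps$ is arbitrary, this is the claimed bound.

Uniformity in $V$ follows from Proposition~\ref{prop:LAP}. For the last statement, one factor $\|V\|_{0,\gamma}$ comes from the source. The other comes from $S-1=-SV\mR_0$, and from using $\mS-1=-\mS V\mM$ in the proof of Proposition~\ref{prop:plane}.
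\end{proof}

\section{Sharpness of the derivative loss}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that \eqref{eq:main} holds at $t=0$ with $\sigma\le2$. By a $TT^*$ argument, $\la H\ra^{-1}P_{ac}$ maps $L^2$ to $L^\infty$. So does $1-P_{ac}=\mathbf 1_{[-m,m]}(H)$, by the proof of Lemma~\ref{lem:cut}. This would give $W^{1,2}(\R^2)\subset L^\infty$, which is false.

Now fix $s<\frac12$. We construct $V=\sum_nW_n$, the sum being over the integers $n>(\frac12-s)^{-1}$. The potential $W_n$ will focus a wave of frequency $\Lambda=\Lambda_n$ arriving from a distant point. Put
$$
\rho=\frac{2^{-n}}{200},\qquad t=\frac{2\rho\Lambda^2}{m^2},\qquad R=t-2\rho,\qquad x=(0,2^{-n}),\qquad y=x-(R,0),
$$
and $\ell(u)=|x-u|+|u-y|$. Let $B_n$ be the disc of radius $\rho/100$ centered at $x+(0,\rho)$. Choose $\Phi=1$ on $[\frac34,\frac32]$. A subscript $n$ on a bound allows the constant to depend on $n$, but not on $\Lambda$.

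\emph{Step 1: the first Born term.} For a scalar potential $W$, replace $S$ by $1$ in $\mathcal I$. The $(1,1)$ entry of the result is $\int W\mK\,du$, where
$$
\mK(u)=\int e^{-it\lambda+iz\ell(u)}c(z)\big[\Omega(z,x-u)\Omega(z,u-y)\big]_{11}\,dz .
$$
For $u\in B_n$ and large $\Lambda$ we have $(t-\ell(u))/\rho\in[0.97,1.03]$. With $z=\Lambda\zeta$, the phase is
$$
-\rho\Lambda\Big(\frac1\zeta+\frac{t-\ell(u)}\rho\,\zeta\Big)+O(\Lambda^{-1}),
$$
where the error bound also holds for the $\zeta$-derivatives. So there is a single nondegenerate critical point, close to $\zeta=1$. The directions of $x-u$ and $u-y$ are close to $(0,-1)$ and $(1,0)$, and $[(1-\alpha_2)(1+\alpha_1)]_{11}=1+i$. By Lemma~\ref{lem:G}, the amplitude has size $\Lambda(\rho R)^{-1/2}\approx_n1$. Stationary phase and van der Corput's lemma give
$$
|\mK|\approx_n\Lambda^{\frac12},\qquad|\nabla\mK|\les_n\Lambda^{\frac32}\qquad\text{on }B_n .
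$$
Fix a nonzero $\chi_n\in C_c^\infty(B_n)$ with $\chi_n\ge0$. Choose $\kappa\in\{1,i\}$ so that $\int\chi_n(\operatorname{Re}\kappa\mK)^2\ge\frac12\int\chi_n|\mK|^2$, and set
$$
W_n=\Lambda^{-\frac12-s-\frac1n}\chi_n\operatorname{Re}(\kappa\mK).
$$
Then
$$
\|W_n\|_{0,\gamma}\les_n\Lambda^{-s-\frac1n},\qquad\|W_n\|_{s,\gamma}\les_n\Lambda^{-\frac1n},\qquad\Big|\int W_n\mK\,du\Big|\gtrsim_n\Lambda^{\frac12-s-\frac1n}.
$$

\emph{Step 2: the other terms.} Let $k(V)$ denote the kernel of $\Pi e^{-itH}\Phi_\Lambda(H)\Pi$ at $(x,y)$, and take $V=W_n$. The free term is $O(\Lambda^2/t)=O_n(1)$. By Proposition~\ref{prop:high} at negative time, so is the term that comes from $\mR_V^--\mR_0^-$. By the same proposition with $\eps=\frac1{2n}$, the term containing $S-1$ is $O_n(\Lambda^{\frac12-2s-\frac3{2n}})$. Hence, for large $\Lambda$,
\be\label{eq:lower}
|k(W_n)|\gtrsim_n\Lambda^{\frac12-s-\frac1n}.
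\ee

\emph{Step 3: the pieces do not interact.} If $u\in B_j$ with $j\ne n$, then
$$
\ell(u)-R\ge|u-x|+u_1\ge90\rho,
$$
so $\ell(u)>t+3\rho$. Let $H_n=D_m+W_n$ and $H=H_n+V'$, where $V'$ is real, bounded and supported in the other discs. Let $f_1$ and $f_2$ be supported within distance $\rho$ of $x$ and $y$ respectively. By Duhamel's formula,
$$
\la f_1,(e^{-i\tau H}-e^{-i\tau H_n})f_2\ra=-i\int_0^\tau\la e^{i(\tau-\tau')H_n}f_1,V'e^{-i\tau'H}f_2\ra\,d\tau'.
$$
Both flows propagate with speed at most one, so this vanishes for $|\tau-t|\le\rho$. The kernel of $\Pi$ and the Fourier transform of $\Phi_\Lambda$ decay rapidly at scale $1/\Lambda$. Therefore $k(W_n+V')-k(W_n)=O_n(1)$, uniformly in $V'$.

\emph{Step 4: conclusion.} Fix a small $\eps_0>0$. Choose each $\Lambda_n\ge n$ so large that $\|W_n\|_{s,\gamma}\le\eps_02^{-n}$, that the corresponding time satisfies $t_n\ge\Lambda_n^{2-1/n}$, and that \eqref{eq:lower} and Step 3 give
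$$
\|e^{-it_nH}\Phi_{\Lambda_n}(H)\|_{L^1\to L^\infty}\ge\Lambda_n^{\frac12-s-\frac2n},\qquad H=D_m+\sum_jW_j .
$$
The potential is scalar, continuous and compactly supported, and it satisfies Assumption~\ref{asmp}. By Lemma~\ref{lem:class} and symmetry, it has no p-wave resonance or eigenvalue at $\pm m$.

Suppose that \eqref{eq:main} holds. Writing $\Phi_{\Lambda_n}(H)\la H\ra^\sigma$ by Fourier inversion, we see that the norm above is $O(\Lambda_n^\sigma t_n^{-\theta})$. Letting $n\to\infty$ gives $\sigma\ge2\theta+\frac12-s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012).

\bibitem{Bou} N. Boussa\"id, \emph{Stable directions for small nonlinear Dirac standing waves}, Comm. Math. Phys. 268 (2006).

\bibitem{BC} N. Boussa\"id and A. Comech, \emph{On spectral stability of the nonlinear Dirac equation}, J. Funct. Anal. 271 (2016); arXiv:1211.3336.

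\bibitem{CV} F. Cardoso and G. Vodev, \emph{Optimal dispersive estimates for the wave equation with $C^{(n-3)/2}$ potentials in dimensions $4\le n\le7$}, arXiv:1011.3919.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for two-dimensional Schr\"odinger operators}, arXiv:2608.30602.

\bibitem{DF} P. D'Ancona and L. Fanelli, \emph{Decay estimates for the wave and Dirac equations with a magnetic potential}, Comm. Pure Appl. Math. 60 (2007).

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, Comm. Math. Phys. 367 (2019); arXiv:1706.05257.

\bibitem{EGS} M. B. Erdo\u{g}an, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009).

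\bibitem{EG13} M. B. Erdo\u{g}an and W. R. Green, \emph{Dispersive estimates for Schr\"odinger operators in dimension two with obstructions at zero energy}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, \emph{The Dirac equation in two dimensions: dispersive estimates and classification of threshold obstructions}, Comm. Math. Phys. 352 (2017); arXiv:1606.00871.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{Dispersive estimates for massive Dirac operators in dimension two}, J. Differential Equations 264 (2018); arXiv:1707.05459.

\bibitem{GM} V. Georgescu and M. M\u{a}ntoiu, \emph{On the spectral theory of singular Dirac type Hamiltonians}, J. Operator Theory 46 (2001).

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys. 266 (2006).

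\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001).

\bibitem{LSV} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Exponential local energy decay of solutions to the wave equation with $L^\infty$ electric and magnetic potentials}, arXiv:2506.07058.

\bibitem{Mur} M. Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. 49 (1982).

\bibitem{Sch} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 257 (2005).

\bibitem{Yaj} K. Yajima, \emph{The $L^p$-boundedness of wave operators for two dimensional Schr\"odinger operators with threshold singularities}, arXiv:2008.07906.

\end{thebibliography}

\end{document}
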